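\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\Om}{\Omega}
\newcommand{\I}{\mathrm{in}}
\newcommand{\Ou}{\mathrm{out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf On flux loss and the absence of information bleaching\\[2mm] at a black hole horizon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study scattering off a Schwarzschild black hole in a quantum field theory with arbitrary interactions. We assume locality, the Reeh--Schlieder property and the standard thermal properties of the Kruskal vacuum. We define a non-perturbative greybody operator and prove that every incoming excitation has a positive probability $p$ of sending flux through the horizon. This probability controls the information lost from the outgoing radiation, through inequalities whose constants do not depend on the theory. We then prove that the black hole interior determines the incoming state, for a dense class of mixed states and for all unitary pulses emitted after a finite time. Interactions therefore cannot bleach infalling matter. The result for pulses extends to the Unruh state under the timelike tube property.
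\end{abstract}

\section{Introduction}

Hawking's calculation \cite{Hawking} raised the question of what happens to information sent toward a black hole. One constraint on the answer has long been understood. If the incoming state can be recovered in full from outside, then the state behind the horizon must be independent of it \cite{Preskill,STU,BP}. The matter would have to be ``bleached'' on its way in. This possibility is usually dismissed by appeal to the equivalence principle.

Park \cite{Park} objected that this is not a proof once the fields interact. He computed currents and one-particle amplitudes of a free complex scalar in the Kruskal vacuum, and concluded that scattering loses flux while still revealing the incoming state. He then proposed that jets produced during the fall might carry away the information on a particle's velocity, so that the black hole learns only the amount of flux.

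For free fields the problem is now well understood. Scattering is a Gaussian channel fixed by the greybody factors \cite{PW,Adami}, and the best recovery from outside has been related to the fidelity of the states inside \cite{DKSW}. For interacting fields, the generalized second law says that distinguishability outside the horizon cannot increase \cite{Wall,FS}, and the R\'enyi null energy inequalities constrain its time dependence \cite{Renyi}. These results allow equality, and they are compatible with a theory that bleaches perfectly.

In this work we treat flux loss and bleaching without perturbation theory or a particle description. The results are as follows.
\begin{enumerate}
\item Every incoming excitation of the Kruskal vacuum has absorption probability $p>0$ (Theorem~\ref{t1}).
\item Flux is never lost without information. After any exterior operation, the root fidelity with the vacuum behind the horizon lies between $1-p$ and $\sqrt{1-p}$. The outgoing radiation also loses at least $-\ln(1-p)$ of relative entropy, with $p$ evaluated on the canonical purification (Theorem~\ref{t2}).
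\item The interior determines the incoming state, for a dense class of mixed states and for unitary pulses (Theorem~\ref{t3}). In particular, it determines the velocity.
\item In the Unruh state, interactions cannot even delay the entry of this information (Theorem~\ref{t4}).
\end{enumerate}

The framework is not new. Half-sided modular inclusions were applied to horizons by Summers and Verch \cite{SV}. The algebra of outgoing radiation, with its conditional expectation, was used for interacting theories by Faulkner and Speranza \cite{FS}. Yonekura \cite{Yonekura} applied the Reeh--Schlieder theorem to the opposite problem of recovering what has fallen in. Our main new step is to compare the incoming algebra with the interior through Lemma~\ref{key}. To our knowledge, the four conclusions above were not previously available for interacting fields. The geometry is held fixed throughout.

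Section 2 states the assumptions and reviews the modular theory that we need. Section 3 proves the results and then evaluates them for the free complex scalar. Section 4 gives a summary and some open problems.

\section{Review of the algebraic setup}

\subsection{Fields in the Kruskal vacuum}

Let $\kappa=1/4M$ and $\beta=2\pi/\kappa$. We use Kruskal coordinates normalized so that $\ub=-e^{-\kappa u}$ and $\vb=e^{\kappa v}$ in the right exterior. The manifold is $\ub\vb<1$, times a sphere that may be omitted in two dimensions. Both coordinates are non-decreasing along future-directed causal curves. The two exteriors and the black hole interior are
\[
R=\{\ub<0<\vb\},\qquad L=\{\vb<0<\ub\},\qquad F=\{\ub>0,\ \vb>0\}.
\]
For an observer in $R$, the whole region behind the future horizon is $\{\ub>0\}$. It contains $F$ and $L$.

A theory assigns to each open set $O$ a von Neumann algebra $\A(O)$ on a Hilbert space $\Hh$. A prime denotes the commutant. The Kruskal (Hartle--Hawking) vacuum is a unit vector $\Om$, with expectation functional $\omega$. We write $\M=\A(R)$ and make four assumptions.
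\begin{itemize}
\item[(A1)] \emph{Locality and additivity.} Algebras of spacelike separated regions commute, and $\A(\bigcup_i O_i)$ is generated by the $\A(O_i)$.
\item[(A2)] \emph{Stationarity.} The Killing flow $(\ub,\vb)\mapsto(e^{-\kappa t}\ub,e^{\kappa t}\vb)$ is implemented by $\alpha_t=\mathrm{Ad}\,e^{iHt}$, and $\ker H=\C\Om$.
\item[(A3)] \emph{Reeh--Schlieder property.} $\A(O)\Om$ is dense in $\Hh$ for every non-empty $O$.
\item[(A4)] \emph{Hawking temperature.} The modular operator of $(\M,\Om)$ is $\Delta=e^{-\beta H}$. The modular conjugation satisfies $J\A(O)J=\A(-O)$, where $-O$ is the image of $O$ under $(\ub,\vb)\mapsto(-\ub,-\vb)$.
\end{itemize}
Assumption (A4) is the standard description of the Kruskal vacuum as a thermofield double \cite{Sewell}. Assumption (A3) holds on analytic spacetimes for states that satisfy the analytic microlocal spectrum condition \cite{SVW}. States defined by a Euclidean path integral are expected to have the analyticity needed for it \cite{SW}. None of the assumptions restricts the strength of the interaction.

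It follows that $\M'=\A(L)$. Also $\M\cap\M'=\C1$, since a central element is fixed by the modular flow and $\ker H=\C\Om$. We use two further elementary facts repeatedly.
\begin{itemize}
\item[(S)] If $Z$ commutes with $\A(O)$ for some non-empty $O$, and $Z\Om=0$, then $Z=0$.
\item[(L)] If $x_n\in\M$ is bounded in norm and $x_n\Om$ converges, then $x_n$ converges strongly to an element of $\M$.
\end{itemize}
The first follows from (A3), and the second from the density of $\M'\Om$.

\subsection{Review of asymptotic algebras and horizon flux}

The incoming and outgoing observables are defined by
\begin{equation}
\A_\I=\A(\{\vb<0\})',\qquad \A_\Ou=\A(\{\ub>0\})'.
\end{equation}
Both are $\alpha_t$-invariant subalgebras of $\M$. By locality, $\A_\I$ contains every weak limit of exterior observables receding to $u=-\infty$, and $\A_\Ou$ contains every such limit at $v=+\infty$. Asymptotic particles, jets and bound states are thus included whenever they exist.

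Takesaki's theorem \cite{Takesaki} applies to any $\alpha_t$-invariant von Neumann subalgebra $\N\subset\M$. Let $e$ project onto $\overline{\N\Om}$. There is a normal conditional expectation $E:\M\to\N$ with
\begin{equation}\label{tak}
E(x)\Om=ex\Om,\qquad exe=E(x)e .
\end{equation}
The projection $e$ commutes with $\N$, $\Delta$ and $J$. On its range, $\Delta$ and $J$ are the modular objects of $\N$. We denote the resulting subspaces, projections and expectations by $\Hh_\I,e_\I,E_\I$ and $\Hh_\Ou,e_\Ou,E_\Ou$.

An \emph{incoming state} is a normal state on $\M$ with $\varphi=\varphi\circ E_\I$. By \eqref{tak}, these are exactly the states given by unit vectors of $\Hh_\I$.

The observables still outside the hole after advanced time $v=\kappa^{-1}\ln\lambda$ form the algebra
\[
\M_\lambda=\A(\{\ub>0,\ \vb<\lambda\})'\ \supset\ \A(\{\ub<0,\ \vb>\lambda\}),\qquad\lambda\ge0 .
\]
We have $\M_0=\M$, $\bigcap_\lambda\M_\lambda=\A_\Ou$ and $\Delta^{-is}\M_\lambda\Delta^{is}=\M_{e^{2\pi s}\lambda}$. The vector $\Om$ is cyclic for each $\M_\lambda$. So $\M_1\subset\M$ is a half-sided modular inclusion, and Wiesbrock's theorem \cite{Wiesbrock} gives a self-adjoint operator $P\ge0$ with
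\begin{equation}\label{hsmi}
P\Om=0,\qquad \M_\lambda=e^{i\lambda P}\M e^{-i\lambda P},\qquad \Delta^{-is}P\Delta^{is}=e^{2\pi s}P .
\end{equation}
Physically, $P$ is the null energy flux $\int d\vb\,dA\;T_{\vb\vb}$ through $\ub=0$ \cite{Wall,FS}. The proofs use only \eqref{hsmi}.

The following fact about such inclusions is known (compare \cite{FS}). We include its short proof.

\begin{lemma}\label{kerP}
$\ker P=\Hh_\Ou$.
\end{lemma}

\begin{proof}
Conjugation by $e^{i\lambda P}$ maps $\bigcap_\mu\M_\mu$ onto itself and preserves $\omega$. Hence $e^{i\lambda P}$ preserves $\Hh_\Ou$ and commutes there with $\Delta$. The last relation in \eqref{hsmi} then forces $P=0$ on $\Hh_\Ou$.

Conversely, let $e_0$ project onto $\ker P$. For $x\in\M$ put $x_T=T^{-1}\int_0^Te^{i\lambda P}xe^{-i\lambda P}d\lambda$. The mean ergodic theorem gives $x_T\Om\to e_0x\Om$, so by (L) $x_T$ has a strong limit $z$. For $T>\mu$, the operator $x_T$ is within distance $\mu\|x\|/T$ of $\M_\mu$. Thus $z\in\A_\Ou$ and $e_0x\Om=z\Om\in\Hh_\Ou$.
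\end{proof}

For a unit vector $\xi$, the probability that a measurement of the horizon flux gives a nonzero result is therefore
\begin{equation}
p(\xi)=\|(1-e_\Ou)\xi\|^2 .
\end{equation}
We call this the \emph{absorption probability}. For incoming vectors it equals $\ip{\xi}{\G\xi}$, where
\begin{equation}
\G=e_\I(1-e_\Ou)e_\I
\end{equation}
acts on $\Hh_\I$. We call $\G$ the \emph{greybody operator}. Section~\ref{free} shows that it reduces to the usual greybody factor for one free particle.

\section{Scattering around a black hole: a non-perturbative account}

\subsection{Positivity of the flux loss}

The argument rests on the reflected image of the incoming algebra,
\begin{equation}
\B=J\A_\I J=\A(\{\vb>0\})' .
\end{equation}
This algebra commutes with both $\M$ and $\A(F)$. It preserves $\Hh_\I$, and on that subspace it is the commutant of $\A_\I$. The next lemma says that an incoming vector can be created without disturbing the interior only by an operator that also leaves the exterior undisturbed.

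\begin{lemma}\label{key}
If $Y\in\A(F)'$ and $Y\Om\in\Hh_\I$, then $Y\in\B$. Consequently
\begin{equation}\label{triv}
\A_\I\cap\A(F)'=\C1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_n=\sqrt{n/\pi}\int e^{-nt^2}\alpha_t(Y)\,dt$. Then $Y_n\to Y$ strongly, and $Y_n\in\A(F)'$ because $F$ is Killing invariant. Fix $n$. The vector $\xi=Y_n\Om=e^{-H^2/4n}Y\Om$ lies in $\Hh_\I$ and in the domain of $\Delta^{-1/2}$.

We first represent $\xi$ by a closed operator on $\Hh_\I$, following \cite[Prop.~2.5.9]{BR}. Let $\xi^\flat=J\Delta^{-1/2}\xi$, so that $\ip{x^\dagger\Om}{\xi}=\ip{\xi^\flat}{x\Om}$ for $x\in\A_\I$. Then
\[
\ip{x_1\Om}{x_2\xi}=\ip{x_1\xi^\flat}{x_2\Om},\qquad x_1,x_2\in\A_\I .
\]
The map $x\Om\mapsto x\xi$ therefore has a densely defined adjoint, and is closable. Its closure $y$ commutes with the unitaries of $\A_\I$. So $y$ is affiliated with the restriction of $\B$ to $\Hh_\I$, and $y\Om=\xi$.

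Let $q_k$ be the spectral projection of $|y^\dagger|$ for $[0,k]$, and let $b_k$ be the bounded closure of $q_ky$. Since $\Om$ is separating for $\B$, restriction of $\B$ to $\Hh_\I$ is a normal isomorphism onto its image. We may thus regard $q_k$ and $b_k$ as elements of $\B$, with $q_k\uparrow1$ on all of $\Hh$.

Now $q_kY_n-b_k$ commutes with $\A(F)$ and annihilates $\Om$. By (S), $q_kY_n=b_k\in\B$. Taking $k\to\infty$ and then $n\to\infty$ gives $Y\in\B$.

Finally, an element of $\A_\I\cap\A(F)'$ satisfies the hypotheses of the lemma. It therefore lies in $\M\cap\B\subset\M\cap\M'=\C1$.
\end{proof}

\begin{theorem}\label{t1}
$\Hh_\I\cap\Hh_\Ou=\C\Om$. Equivalently, $\ker\G=\C\Om$: every incoming unit vector that is not a multiple of $\Om$ has $p>0$.
\end{theorem}

\begin{proof}
Let $e_\wedge$ project onto $\Hh_\I\cap\Hh_\Ou$. For $x\in\M$ put $x_n=(E_\I E_\Ou)^n(x)\in\A_\I$, so that $\|x_n\|\le\|x\|$. Von Neumann's theorem on alternating projections gives
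\[
x_n\Om=(e_\I e_\Ou)^nx\Om\ \longrightarrow\ e_\wedge x\Om .
\]
By (L), $x_n$ tends to some $z\in\A_\I$ with $z\Om=e_\wedge x\Om$. This vector lies in $\Hh_\Ou$, so $E_\Ou(z)\Om=z\Om$. Hence $z=E_\Ou(z)\in\A_\Ou\subset\A(F)'$, and $z$ is a scalar by \eqref{triv}. The vectors $x\Om$ are dense, so $e_\wedge$ has range $\C\Om$.
\end{proof}

Assumption (A3) cannot be dropped. A free field with a perfectly reflecting wall at a fixed radius in each exterior satisfies the other assumptions in its thermal state. In that theory every incoming wave is returned intact.

\subsection{The pattern of information release}

We now relate $p$ to three measures of information. The first is Uhlmann's root fidelity $f$, which equals one exactly when two states coincide. The second is Araki's relative entropy $S$. The third is
\begin{equation}
\chi_\N(\varphi)=\sup_{0\ne x\in\N}\frac{|\varphi(x)-\omega(x)|^2}{\|\Delta_\N^{1/4}x\Om\|^2},
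\end{equation}
where $\Delta_\N$ is the modular operator of the subalgebra $\N\subset\M$ on $\overline{\N\Om}$. For density matrices, $\ln(1+\chi)$ is the sandwiched R\'enyi divergence of order two. If $\chi_\M(\varphi)<\infty$, there is a unique vector $\zeta$ with
\begin{equation}\label{zeta}
\varphi(x)-\omega(x)=\ip{\zeta}{\Delta^{1/4}x\Om},\qquad x\in\M .
\end{equation}
It satisfies $\zeta\perp\Om$ and $\|\zeta\|^2=\chi_\M(\varphi)$. If $\varphi$ is incoming, replacing $x$ by $E_\I(x)$ shows that $\zeta\in\Hh_\I$.

\begin{theorem}\label{t2}
\emph{(a)} Apply to $\Om$ an operation with countably many Kraus operators $K_j\in\M$, where $\sum_jK_j^\dagger K_j=1$. Let $p=\sum_j\|(1-e_\Ou)K_j\Om\|^2$ be its absorption probability. The root fidelity of the resulting state with $\omega$ on $\A(\{\ub>0\})$ satisfies
\begin{equation}\label{fid}
1-p\ \le\ f\ \le\ \sqrt{1-p}.
\end{equation}
If all $K_j$ lie in $\A_\I$, then $p>0$ unless the operation is the identity.

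\emph{(b)} Let $\varphi$ be a normal state on $\M$ with $S(\varphi\|\omega)<\infty$. Let $\xi_\varphi$ be its canonical purification, that is, its vector in the natural cone. Then
\begin{equation}\label{ent}
S(\varphi\|\omega)-S(\varphi|_{\A_\Ou}\|\,\omega|_{\A_\Ou})\ \ge\ -\ln\bigl(1-p(\xi_\varphi)\bigr).
\end{equation}
The right side is strictly positive for every incoming $\varphi\ne\omega$.

\emph{(c)} Let $\varphi\neq\omega$ be incoming with $\chi_\M(\varphi)<\infty$. Then
\begin{equation}\label{chi}
\chi_{\M_\lambda}(\varphi)=\|e^{-\lambda P}\zeta\|^2,\qquad
\chi_{\A_\Ou}(\varphi)=\chi_\M(\varphi)-\ip{\zeta}{\G\zeta}<\chi_\M(\varphi).
\end{equation}
\end{theorem}

\begin{proof}
(a) For the states that vectors $\xi,\eta$ induce on a von Neumann algebra $\N$, the Uhlmann--Alberti theorem \cite{Alberti} gives $f=\sup|\ip{Y\eta}{\xi}|$ over contractions $Y\in\N'$. We apply it on $\Hh\otimes\ell^2$, with $\xi=\sum_jK_j\Om\otimes|j\rangle$ and $\eta=\Om\otimes|0\rangle$. Since $\A(\{\ub>0\})'=\A_\Ou$,
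\[
f=\sup\Bigl\{\Bigl|\sum_j\ip{Y_j\Om}{K_j\Om}\Bigr|\ :\ Y_j\in\A_\Ou,\ \sum_jY_j^\dagger Y_j\le1\Bigr\}.
\]
Each $Y_j\Om$ lies in $\Hh_\Ou$. The Cauchy--Schwarz inequality therefore gives $f^2\le\sum_j\|e_\Ou K_j\Om\|^2=1-p$.

For the lower bound choose $Y_j=E_\Ou(K_j)$. This is allowed, because $E_\Ou(K)^\dagger E_\Ou(K)\le E_\Ou(K^\dagger K)$. By \eqref{tak}, the sum then equals $1-p$. If $K_j\in\A_\I$ and $p=0$, Theorem~\ref{t1} makes every $K_j$ a scalar.

(b) Put $\psi=\varphi\circ E_\Ou$. Petz's chain rule \cite[Thm.~5.15]{OP} states that the left side of \eqref{ent} equals $S(\varphi\|\psi)$. With $\Delta_{\psi,\varphi}$ the relative modular operator, Jensen's inequality gives
\[
S(\varphi\|\psi)=-\ip{\xi_\varphi}{\ln\Delta_{\psi,\varphi}\,\xi_\varphi}
\ge-2\ln\ip{\xi_\varphi}{\Delta_{\psi,\varphi}^{1/2}\xi_\varphi}
=-2\ln\ip{\xi_\varphi}{\xi_\psi}.
\]
The natural cone of $\A_\Ou$ is the closure of $\Delta^{1/4}(\A_\Ou)_+\Om$, so it lies in that of $\M$. By \eqref{tak}, the vector in this smaller cone that represents $\varphi|_{\A_\Ou}$ represents $\psi$ on $\M$. Thus $\xi_\psi\in\Hh_\Ou$, and $\ip{\xi_\varphi}{\xi_\psi}\le\|e_\Ou\xi_\varphi\|$. This proves \eqref{ent}. The same reasoning gives $\xi_\varphi\in\Hh_\I$ for incoming $\varphi$, and Theorem~\ref{t1} then gives strictness.

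(c) For $x\in\M$ and $\lambda\ge0$, \eqref{hsmi} gives $\Delta^{-is}e^{i\lambda P}x\Om=e^{ie^{2\pi s}\lambda P}\Delta^{-is}x\Om$. Both sides continue analytically to $0<\operatorname{Im}s<1/2$, because $x\Om$ and $e^{i\lambda P}x\Om$ lie in $\M\Om$ and $P\ge0$. At $s=i/4$ this reads
\[
\Delta^{1/4}e^{i\lambda P}x\Om=e^{-\lambda P}\Delta^{1/4}x\Om .
\]
Put $x_\lambda=e^{i\lambda P}xe^{-i\lambda P}$. Then \eqref{zeta} yields
\[
\varphi(x_\lambda)-\omega(x_\lambda)=\ip{e^{-\lambda P}\zeta}{\Delta^{1/4}x\Om},
\qquad
\|\Delta_{\M_\lambda}^{1/4}x_\lambda\Om\|=\|\Delta^{1/4}x\Om\| .
\]
Taking the supremum over $x$ gives the first formula. The space $\Delta^{1/4}\A_\Ou\Om$ is dense in $\Hh_\Ou$, so $\chi_{\A_\Ou}=\|e_\Ou\zeta\|^2$. The second formula follows, and Theorem~\ref{t1} applies since $0\ne\zeta\perp\Om$.
\end{proof}

Equation \eqref{fid} implies $p/2\le1-f\le p$. In every theory, the disturbance behind the horizon and the probability of flux loss agree to within a factor of two. The proof also shows that $f$ is the largest amplitude for undoing the operation by acting on the outgoing radiation and on the apparatus. Equation \eqref{ent} strengthens, by a strictly positive term, the monotonicity inequality that underlies the generalized second law \cite{Wall,FS}.

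The first formula in \eqref{chi} is the order-two case of the mechanism behind \cite{Renyi}, and we claim no novelty for it. What is added is that the decrease is always nonzero, and that the released fraction is set by the same operator $\G$ as the flux. To display the time dependence, write the nonzero spectral values of $P$ as $e^{-\kappa v'}$, and let $\mu(dv')$ be the spectral measure of $\zeta$ on them. The information outside the hole after advanced time $v$ is
\begin{equation}
\chi(v)=\chi_{\A_\Ou}+\int\exp\bigl(-2e^{\kappa(v-v')}\bigr)\,\mu(dv'),\qquad \mu(\mathbb R)=\ip{\zeta}{\G\zeta}>0 .
\end{equation}
Each spectral component leaves the exterior near its own time $v'$, over an interval of order $1/\kappa$. The interaction affects only $\mu$ and the constant term.

\subsection{Absence of information bleaching}

So far we have compared each state with the vacuum. Park's proposal is finer, since it asks whether two different incoming states can produce the same interior. We now address this using the interior $F$ itself.

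For $a\in\A(F)$, the compression $e_\I ae_\I$ commutes with $\B$. There is therefore a unique $\Lambda(a)\in\A_\I$ with
\begin{equation}
e_\I ae_\I=\Lambda(a)e_\I .
\end{equation}
The map $\Lambda$ is unital and completely positive, commutes with $\alpha_t$, and satisfies $\Lambda(a)\Om=e_\I a\Om$. It is the scattering channel into the black hole, in the Heisenberg picture. An incoming state $\varphi$ produces the interior state $\varphi^F=\varphi\circ\Lambda$. Equivalently, $\varphi^F(a)=\ip{\xi}{a\xi}$ for any $\xi\in\Hh_\I$ that represents $\varphi$.

\begin{theorem}\label{t3}
\emph{(a)} If two incoming states with finite $\chi_\M$ have the same interior state, they are equal.

\emph{(b)} For any incoming state $\varphi$ and any $C\ge1$, we have $\varphi^F\le C\omega^F$ if and only if $\varphi\le C\omega$. A state that satisfies such a bound shares its interior state with no other incoming state. These states are norm dense among the incoming states.

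\emph{(c)} Let $U_1,U_2\in\A_\I$ be unitary. If $U_1\Om$ and $U_2\Om$ give the same state on $\A(\{\ub>0\})$, then $U_2$ is a multiple of $U_1$. If both unitaries commute with $\A(\{\vb<\lambda\})$ for some $\lambda>0$, agreement on $\A(F)$ is enough.
\end{theorem}

The last hypothesis says that the pulses are emitted after a finite advanced time. No regularity is required of them.

\begin{proof}
(a) Let $\zeta\in\Hh_\I$ be the difference of the two vectors in \eqref{zeta}. Then $\ip{\zeta}{\Delta^{1/4}e_\I a\Om}=0$ for all $a\in\A(F)$. Replace $a$ by $\alpha_t(a)$ and integrate against $e^{-t^2}$. This gives
\[
\ip{e^{-H^2/4}\Delta^{1/4}\zeta}{a\Om}=0,\qquad a\in\A(F),
\]
where $e^{-H^2/4}\Delta^{1/4}$ denotes a bounded and injective function of $H$. By (A3), $\zeta=0$.

(b) One direction follows from the positivity of $\Lambda$. For the other, let $\xi\in\Hh_\I$ represent $\varphi$ and suppose $\varphi^F\le C\omega^F$. The map $a\Om\mapsto a\xi$, for $a\in\A(F)$, extends to an operator $Y\in\A(F)'$ with $\|Y\|^2\le C$ and $Y\Om=\xi$. Lemma~\ref{key} gives $Y\in\B\subset\M'$. Hence $\varphi(x^\dagger x)=\|Yx\Om\|^2\le C\omega(x^\dagger x)$ for $x\in\M$.

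Now let $\varphi_1\le C\omega$, and let $\varphi_2$ be any incoming state with $\varphi_2^F=\varphi_1^F$. By the preceding paragraph, $\varphi_i$ is represented by $Y_i\Om$ with $Y_i\in\B$. The operator $Z=Y_1^\dagger Y_1-Y_2^\dagger Y_2$ satisfies $\ip{Z\Om}{a\Om}=0$ for all $a\in\A(F)$. So $Z\Om=0$, and $\varphi_1(x)-\varphi_2(x)=\ip{Z\Om}{x\Om}=0$ on $\M$. Density follows because $\B\Om$ is dense in $\Hh_\I$.

(c) Let $\N$ be the algebra on which the states agree. Take $O=L$ in the first case and $O=F\cap\{\vb<\lambda\}$ in the second. In both cases $\N$ contains $\A(O)$ and $\A(F)$, and the $U_i$ commute with $\A(O)$.

The map $aU_1\Om\mapsto aU_2\Om$, for $a\in\N$, extends to a partial isometry $Y\in\N'$. The operator $YU_1-U_2$ commutes with $\A(O)$ and annihilates $\Om$, so it vanishes by (S). Thus $U_2U_1^\dagger=Y$ lies in $\A_\I\cap\A(F)'$, and it is a scalar by \eqref{triv}.
\end{proof}

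Part (b) covers wave packets. If $x\in\A_\I$ contains only a bounded range of Killing frequencies, then
\[
x\Om=J(\Delta^{1/2}x^\dagger\Delta^{-1/2})J\,\Om\in\B\Om .
\]
After normalization, such a packet is identified by the interior among all incoming states. Two packets with equal flux and different velocities leave different interiors, whatever jets they produce.

\subsection{Generalization to the Unruh state}\label{unruh}

The Kruskal vacuum fills the exterior with a thermal bath. If the interaction does not weaken at large $r$, this bath may be opaque and $\A_\I$ may be trivial. The inequalities \eqref{fid} and \eqref{ent} still hold in that case, but the statements about incoming states become empty. We therefore give a version that uses neither equilibrium nor a second exterior. It is intended for the Unruh state and for massless incoming radiation, which is the case Park proposed.

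Work on $X=\{\vb>0\}$, which consists of $R$, its future horizon and $F$. All regions in this subsection are subsets of $X$. The \emph{timelike envelope} $\mathcal E(O)$ is the set swept out by deforming timelike curves in $O$ through timelike curves with fixed endpoints. We assume the following.
\begin{itemize}
\item[(B1)] The algebras are additive, and $\A(X)'=\C1$.
\item[(B2)] The background vector $\Psi$ is cyclic for $\A(O)$ whenever $O$ is non-empty.
\item[(B3)] $\A(O)=\A(\mathcal E(O))$.
\end{itemize}
Property (B3) is the timelike tube theorem. Strohmaier and Witten \cite{SW} prove it for the algebras generated by local fields, free or interacting, on an analytic spacetime with a dense set of analytic states. Property (B2) holds when $\Psi$ is an analytic state \cite{SVW,SW}.

\begin{theorem}\label{t4}
Assume \emph{(B1)--(B3)}, and let $0<\lambda_1<\lambda_2\le\infty$. Let a unitary $U$, and the Kraus operators $K_j$ of a second operation, commute with $\A(\{\vb<\lambda_1\})$. Suppose that the two operations, applied to $\Psi$, give the same state on $\A(F\cap\{\vb<\lambda_2\})$. Then $K_j=Y_jU$, where each $Y_j$ commutes with $\A(\{\vb<\lambda_2\})$. If $\lambda_2=\infty$, the two operations are equal.
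\end{theorem}

\begin{proof}
Let $\N=\A(F\cap\{\vb<\lambda_2\})$. Equality of the states gives $\|aK_j\Psi\|\le\|aU\Psi\|$ for $a\in\N$. Hence $aU\Psi\mapsto aK_j\Psi$, extended by zero on the orthogonal complement, defines a contraction $Y_j\in\N'$.

The operator $Y_jU-K_j$ commutes with $\A(F\cap\{\vb<\lambda_1\})$ and annihilates $\Psi$. By (B2) it vanishes, so $Y_j=K_jU^\dagger$. It follows that $Y_j$ commutes with $\A(O)$, where
\[
O=\{\vb<\lambda_1\}\cup\bigl(F\cap\{\vb<\lambda_2\}\bigr).
\]

It remains to show that $\mathcal E(O)\supset\{\vb<\lambda_2\}$. A point of the latter set that is not in $O$ has coordinates $\ub_0\le0$ and $\lambda_1\le\vb_0<\lambda_2$. Choose $b\in(\vb_0,\lambda_2)$ and $0<\epsilon<1/b$. At the same angles, consider the graphs of smooth functions $\vb(\ub)$ with positive derivative that run from $(\ub_0-1,\lambda_1/2)$ to $(\epsilon,b)$. These are timelike curves, and they lie in $X$ because $\epsilon b<1$.

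One such curve stays below $\vb=\lambda_1$ until $\ub=\epsilon/2$, and so lies in $O$. Another passes through $(\ub_0,\vb_0)$. Convex combinations of the two functions deform the first curve into the second. The point therefore belongs to $\mathcal E(O)$, and (B3) gives the claim. For $\lambda_2=\infty$, (B1) makes each $Y_j$ a scalar.
\end{proof}

Thus the interior up to a given advanced time fixes the pulse, apart from operations emitted after that time. Taking $U=1$ shows that every nontrivial pulse, unitary or not, changes the interior.

\subsection{The free complex scalar}\label{free}

As an illustration, we evaluate these quantities for the massless free field in four dimensions, using its standard scattering theory \cite{PW,DK}. For each frequency $\nu>0$, angular momentum and sign of the charge,
\[
b^{\rm out}=\mathcal R\,b^{\rm in}+\mathcal T\,b^{\rm up},\qquad |\mathcal T|^2=\Gamma_\ell(\nu)=1-|\mathcal R|^2 .
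\]
Here $b^{\rm up}$ belongs to the mode leaving the past horizon. Both modes on the right have occupation $n=(e^{\beta\nu}-1)^{-1}$ in the Kruskal vacuum.

The algebras $\A_\I$ and $\A_\Ou$ are generated by the $b^{\rm in}$ and the $b^{\rm out}$. Hence $e_\I e_\Ou e_\I$ is the second quantization of multiplication by $|\mathcal R|^2$. On incoming states with $k$ quanta above $\Om$,
\begin{equation}
\G=1-\prod_{i=1}^k\bigl(1-\Gamma_{\ell_i}(\nu_i)\bigr).
\end{equation}
For one-particle states $b^{{\rm in}\dagger}\Om$, of the kind considered in \cite{Park}, $p$ is the greybody factor averaged over the wave packet.

If the packet has compact frequency support in $(0,\infty)$, then $b^{{\rm in}\dagger}\Om=c\,\Om$ for an annihilation operator $c$ in $L$. The state on $\M$ is proportional to $\ip{c^\dagger c\,\Om}{x\Om}$. The vector $c^\dagger c\,\Om$ has bounded Killing frequency, so $\chi_\M$ is finite and Theorem~\ref{t3}(a) applies.

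A coherent pulse with amplitudes $\gamma$ factorizes as $U=U_\Ou U_{\rm hor}$, into Weyl operators for its reflected and transmitted parts. Then $E_\Ou(U)=\omega(U_{\rm hor})U_\Ou$, and
\begin{equation}
1-p=\exp\Bigl(-\sum\int d\nu\;\Gamma_\ell(\nu)\,(2n+1)\,|\gamma|^2\Bigr),
\end{equation}
where the sum is over angular momenta and charges. The choice $Y=U_\Ou$ gives $f=\sqrt{1-p}$. The upper bound in \eqref{fid} is therefore attained.

In the two-dimensional model of \cite{Park} there is no reflection. Thus $\Gamma=1$, and no information is released. The factor $1+4M/r$ found there does not represent a loss of flux. It arises from multiplying $j_r$ by $1+2M/r$, whereas the conserved flux is $g^{rr}j_r=(1-2M/r)j_r$. For each mode, this flux is independent of $r$.

\section{Conclusion}

We have extended the analysis of flux loss from a free scalar to any field theory that satisfies (A1)--(A4). Every incoming excitation is absorbed with positive probability. The flux loss is accompanied by a loss of information from the outgoing radiation, as quantified in \eqref{fid}, \eqref{ent} and \eqref{chi}. For the states and pulses of Theorems~\ref{t3} and~\ref{t4}, the interior records the whole incoming state and not merely its flux. Under these assumptions, the exact bleaching proposed in \cite{Park} does not occur.

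The assumptions are standard, but they have not been verified for an interacting theory in four dimensions, since no non-perturbative construction of one is available. Backreaction has been neglected. A bleaching mechanism would therefore have to come from dynamical geometry, or from the failure of one of the stated assumptions.

Three problems remain open. First, we have not shown that the interior separates every pair of mixed incoming states, because Theorem~\ref{t3} requires a regularity condition on at least one of them. Second, Theorems~\ref{t3} and~\ref{t4} give no bound on how hard the states are to distinguish. The quantitative bound \eqref{fid} refers to the whole region behind the horizon, including $L$, and an analogue for $F$ alone would be useful. Third, it would be interesting to compute $\G$ for a specific interaction such as $|\phi|^4$, where its multi-particle matrix elements would describe the jets.

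\begin{thebibliography}{99}
\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. 43 (1975) 199; Phys. Rev. D 14 (1976) 2460.
\bibitem{Preskill} J.~Preskill, ``Do black holes destroy information?'', hep-th/9209058.
\bibitem{STU} L.~Susskind, L.~Thorlacius and J.~Uglum, Phys. Rev. D 48 (1993) 3743.
\bibitem{BP} S.~L.~Braunstein and A.~K.~Pati, Phys. Rev. Lett. 98 (2007) 080502.
\bibitem{Park} I.~Y.~Park, ``On the pattern of black hole information release'', arXiv:1301.6320.
\bibitem{PW} P.~Panangaden and R.~M.~Wald, Phys. Rev. D 16 (1977) 929.
\bibitem{Adami} C.~Adami and G.~Ver Steeg, gr-qc/0407090; K.~Br\'adler and C.~Adami, arXiv:1405.1097; A.~J.~Brady, arXiv:2512.24344.
\bibitem{DKSW} D.~L.~Danielson, J.~Kudler-Flam, G.~Satishchandran and R.~M.~Wald, ``How to minimize the decoherence caused by black holes'', arXiv:2501.04773; D.~L.~Danielson and G.~Satishchandran, ``Horizons and soft quantum information'', preprint.
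\bibitem{Wall} A.~C.~Wall, Phys. Rev. D 85 (2012) 104049.
\bibitem{FS} T.~Faulkner and A.~J.~Speranza, ``Gravitational algebras and the generalized second law'', arXiv:2405.00847.
\bibitem{Renyi} T.~Kibe and P.~Roy, ``A general proof of integer R\'enyi QNEC'', arXiv:2605.15272; T.~Faulkner, ``Proof of the R\'enyi QNEC'', arXiv:2611.11760.
\bibitem{SV} S.~J.~Summers and R.~Verch, Lett. Math. Phys. 37 (1996) 145.
\bibitem{Yonekura} K.~Yonekura, ``Black hole information and Reeh--Schlieder theorem'', arXiv:1807.05399.
\bibitem{Sewell} G.~L.~Sewell, Ann. Phys. 141 (1982) 201; B.~S.~Kay, Commun. Math. Phys. 100 (1985) 57.
\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, math-ph/0202003, Theorem 5.4.
\bibitem{SW} A.~Strohmaier and E.~Witten, ``The timelike tube theorem in curved spacetime'', arXiv:2303.16380.
\bibitem{Takesaki} M.~Takesaki, J. Funct. Anal. 9 (1972) 306.
\bibitem{Wiesbrock} H.-W.~Wiesbrock, Commun. Math. Phys. 157 (1993) 83; H.~Araki and L.~Zsid\'o, Rev. Math. Phys. 17 (2005) 491. We use the conventions of S.~Hollands and R.~Longo, arXiv:2503.04651, Section 3.
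\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, Springer, 1987.
\bibitem{Alberti} A.~Uhlmann, Rep. Math. Phys. 9 (1976) 273; P.~M.~Alberti, Lett. Math. Phys. 7 (1983) 25.
\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.
\bibitem{DK} J.~Dimock and B.~S.~Kay, Ann. Phys. 175 (1987) 366.
\end{thebibliography}

\end{document}
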